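\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Denominators of primitives of noncongruence cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a cusp form $f$ on an arbitrary subgroup $\Gamma$ of finite index in
$SL_2(\Z)$, we study the primes $p$ for which $U_pf$ is nonzero modulo $p$.
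These primes occur in the denominators of the primitive of $f$, and there are
expected to be infinitely many of them. We prove that they have positive lower
density for almost all forms, in the sense of dimension, in the tower of
groups $\Gamma\cap\Gamma(N)$ with $N$ squarefree. This holds for every $\Gamma$
and in every weight $k\geq2$.

On a fixed group we prove a weaker statement. For large $k$, the forms for
which $p^s$ divides $U_pf$ at almost all primes span a space of dimension
$O(k/\log s)$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

%%% ------------------------------------------------------------------
\section{Introduction}

This paper belongs to the study of the ordinary primes of a modular form. We
will be concerned with the primitive of a cusp form on an arbitrary subgroup
of finite index in $SL_2(\Z)$, and with the primes which divide its
denominators. Such primitives have been examined for meromorphic modular forms
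\cite{BZ} \cite{PZ} \cite{BDM}, and for Ramanujan's discriminant \cite{CDT2}
\cite{WYZ}.

Three methods are known to produce ordinary primes. The first compares a
divisible Frobenius trace with the Weil bound. For newforms it succeeds in
weights two and three \cite{Gee}. The second is the algebraicity criterion of
the Chudnovskys \cite{CC2}, which applies to integrals of the first kind on
any curve, and so to forms of weight two on any group. The third is due to
Wang, Yi, and Zhang \cite{WYZ}, who proved that $p\nmid\tau(p)$ for a set of
primes of lower density greater than $1/500$. They compare the $2$-adic and the
complex size of a determinant of Fourier coefficients, and we will use
determinants of the same kind. However, their argument needs the Fourier
coefficients to be integers. Noncongruence forms have unbounded denominators
\cite{CDT1}, and these can cost the determinant as much as the prime $2$ gains.

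The sets of primes in question are defined as follows. Put $q:=e^{2\pi i\tau}$
and $\theta:=q\frac{d}{dq}$. For $\Gamma$ of finite index in $SL_2(\Z)$, let
$S_k(\Gamma)$ be the $\Qbar$-vector space of cusp forms of weight $k$ with
algebraic Fourier coefficients. It spans the complex space of cusp forms. For
$f=\sum_{n\geq1}a(n)q^{n/e}$ in this space, write
\[
U_pf:=\sum_{n\geq1}a(pn)q^{n/e}
\quad\text{and}\quad
\theta^{-1}f:=e\sum_{n\geq1}\frac{a(n)}{n}q^{n/e}.
\]
For $s\geq1$, define
\[
P_s(f):=\{\,p:\ U_pf\not\equiv0 \bmod p^s
\text{ at some place of $\Qbar$ above $p$}\,\}.
\]
Rescaling $f$ or $e$ changes this set by finitely many primes. Let
$\cM_k^s(\Gamma)$ be the space of all $f\in S_k(\Gamma)$ for which $P_s(f)$ has
density zero. It contains every cusp form which is \emph{magnetic of depth
$s$}, in the sense that only finitely many primes divide the denominators of
$\theta^{-s}f$.

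We call $f$ \emph{supercuspidal at a prime $\ell$} if $\ord_\ell(\nu)=-1$ for
every power $q^\nu$ which occurs in one of the forms $f|\sigma$ with
$\sigma\in SL_2(\Z)$. For a set $L$ of primes put
$\lambda(L):=\sum_{\ell\in L}(\log\ell)/\ell$, and write $\lambda(N)$ when $L$
is the set of prime divisors of $N$. Our main result is the following.

\begin{theorem}\label{T: Main}
Let $\Gamma$ be any subgroup of finite index in $SL_2(\Z)$. There is a constant
$C$, depending only on $\Gamma$, such that the following hold for $k\geq2$.
\begin{enumerate}
\item Let $N\geq1$ and let $f\in S_k(\Gamma\cap\Gamma(N))$ be nonzero. If $f$
is supercuspidal at a set of primes $L$ with $\lambda(L)>Ck$, then $P_1(f)$ has
positive lower density in the set of primes. In particular, $f$ is not
magnetic.

\item There is a constant $C'$, depending on $\Gamma$ and $k$, such that for
all squarefree $N>1$,
\[
\dim\cM_k^1(\Gamma\cap\Gamma(N))\leq
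\frac{C'}{\lambda(N)^2}\,\dim S_k(\Gamma\cap\Gamma(N)).
\]

\item Let $s\geq2$ and $k\geq k_0(\Gamma,s)$. If
$f_1,\ldots,f_m\in S_k(\Gamma)$ are linearly independent and $m>Ck/\log s$,
then $P_s(f_1)\cup\cdots\cup P_s(f_m)$ has positive lower density.
Consequently,
\[
\dim\cM_k^s(\Gamma)\leq\frac{Ck}{\log s}.
\]
\end{enumerate}
\end{theorem}

Since $\sum(\log\ell)/\ell$ diverges, part 2 says that the magnetic forms have
density zero in the tower of groups $\Gamma\cap\Gamma(N)$ with $N$ squarefree.
If $\Gamma$ is a noncongruence group, then so is every group in the tower, and
congruence forms account for at most about half of the dimension. Part 3
requires no change of group. For $\Gamma$ normal, each irreducible
representation of $SL_2(\Z)/\Gamma$ of the right parity cuts out a subspace of
$S_k(\Gamma)$ of dimension at least $k/12-O(1)$. Thus there is an $s$,
depending only on $\Gamma$, such that in all large weights $U_p$ is nonzero
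modulo $p^s$ on each of these subspaces for a positive proportion of primes.
The Weil bound only detects divisibility by $p^s$ when $s$ is about $k/2$ or
larger.

Part 1 rests on a decomposition theorem in the style of Dwork \cite{Dwork}. At
a supercuspidal prime $\ell$, the operator $\ell\theta$ is an $\ell$-adic
perturbation of an operator which can be inverted explicitly. Thus we can solve
$\theta g=f$ with control of the poles of $g$ (Theorem \ref{T: Decomp}). Each
such prime contributes a multiple of $(\log\ell)/\ell$ to our determinant. These
contributions add up, while the denominators do not depend on $N$.

Part 3 comes from two other estimates. At a prime of bad reduction, the
denominators of the primitives are governed by a cohomology space whose
dimension does not depend on $k$ (Theorem \ref{T: Bad}). They therefore affect
only a small proportion of the columns of the determinant. At a large prime $p$
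with $p^s\mid U_pf$, the columns have small rank modulo $p^r$ for each $r<s$
(Theorem \ref{T: Frob}). Summing over $p$ and $r$ produces the harmonic sum
$\sum_{r<s}1/r$. Rank deficiencies were summed over many primes in this way by
Matsusaka \cite{Mat} and Bachmann \cite{Bach} in their work on finite zeta
values.

Theorem \ref{T: Main} falls short of what is expected. Pa\c{s}ol and Zudilin
\cite{PZ} record the conjecture that holomorphic magnetic forms do not exist.
For arbitrary groups it takes the following form, which also expresses the
expectation that Scholl's motives \cite{Scholl} have many ordinary primes.

\begin{conjecture}\label{C: All}
$\cM_k^1(\Gamma)=0$ for every $\Gamma$ of finite index and every $k\geq2$.
\end{conjecture}

We prove this for the forms in part 1, but not for every form on a given
noncongruence group. We also do not prove that Frobenius has a unit eigenvalue,
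since on a noncongruence group $U_p$ could be nonzero and nilpotent modulo $p$.

In \S\ref{S: Series} we attach to a space of cusp forms a family of
algebraically independent power series, the traces of their primitives. In
\S\ref{S: Frob} we study these series at large primes, by means of a Frobenius
structure. Supercuspidal primes are treated in \S\ref{S: Decomp}, and primes of
bad reduction in \S\ref{S: Bad}. In \S\ref{S: Det} we define the determinant
and apply the product formula to it. Theorem \ref{T: Main} is deduced in
\S\ref{S: Proof}.

%%% ------------------------------------------------------------------
\section{Auxiliary Power Series}\label{S: Series}

\subsection{Modular Forms and Algebraic Functions}

We work over the torsion free group $\Gamma_1(4)$. Put
\begin{equation}\label{E: xy}
y:=\Big(\sum_{n\in\Z}q^{n^2}\Big)^2,
\qquad
x:=q\prod_{n\geq1}\Big(\frac{1+q^{2n}}{1+q^{2n-1}}\Big)^8 .
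\end{equation}
The following facts are classical. The function $x$ identifies the open modular
curve with $\mathbb P^1\setminus\{0,\frac1{16},\infty\}$. The ring of modular
forms is generated by $y$ and $xy^2$, of weights $1$ and $2$, and $y$ vanishes
only at the cusp $x=\infty$. Finally,
\begin{equation}\label{E: dx}
y=\sum_{n\geq0}\binom{2n}{n}^2x^n
\quad\text{and}\quad
\theta x=x(1-16x)y^2 .
\end{equation}

Until \S\ref{S: Proof}, $\Gamma$ is a normal subgroup of finite index $\mu$ in
$\Gamma_1(4)$, and $G:=\Gamma_1(4)/\Gamma$. Let $e$ be the width of the cusp
$\infty$ and put $t:=x^{1/e}=q^{1/e}+\cdots$. Let $X$ be the compact modular
curve of $\Gamma$ and let $\cF\subset\Qbar((t))$ be its function field over
$\Qbar$. Then $\cF/\Qbar(x)$ is Galois with group $G$.

The ring of modular forms on $\Gamma$ is a finitely generated graded module
over $\Qbar[y,xy^2]$. Dividing its generators by powers of $y$, we obtain a
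finite set $\mathcal U\subset\cF$, integral over $\Qbar[x]$, such that every
form of weight $k$ may be written as
\begin{equation}\label{E: Gens}
f=y^k\sum_{u\in\mathcal U}P_u(x)\,u
\qquad\text{with }P_u\in\Qbar[x],\ \deg P_u\leq k/2 .
\end{equation}
The set $\mathcal U$ spans $\cF$ over $\Qbar(x)$.

We write $K$ for a number field over which $X$, the action of $G$, the cusps,
and the finitely many forms under discussion are defined. For a finite place
$v$ of $K$, the completion is $K_v$ and its ring of integers is $\cO_v$.

\begin{lemma}\label{L: Denom}
There is an integer $d\geq1$, depending only on $\Gamma$, with the following
property. Let $N\geq1$, and let $\sum a(\nu)q^\nu$ be a weakly holomorphic
modular form on $\Gamma\cap\Gamma(N)$ with algebraic coefficients. Then for some
integer $c\geq1$, all of the numbers $c\,d^{\nu}a(\nu)$ are algebraic integers.
\end{lemma}

\begin{proof}
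For a fixed $d$, the series with this property form a ring. It contains all
weakly holomorphic congruence forms with algebraic coefficients, since these
have bounded denominators. By Eisenstein's theorem on algebraic functions, we
may choose $d$ so that it contains a finite set of generators of the coordinate
ring of the open curve of $\Gamma$. The open curve of $\Gamma\cap\Gamma(N)$ is a
component of the fibre product of the open curves of $\Gamma$ and
$\Gamma_1(4)\cap\Gamma(N)$ over that of $\Gamma_1(4)$. Hence its coordinate ring
is generated by theirs. This proves the lemma in weight zero, and the general
case follows on dividing by a power of $y$.
\end{proof}

\subsection{Traces of Primitives}

For $u\in\mathcal U$ and $f\in S_k(\Gamma)$, define
\[
\gamma(u,f):=\sum_{\sigma\in G}(u|\sigma)\;\theta^{-1}(f|\sigma).
\]
This is invariant under $\tau\mapsto\tau+1$, and so it lies in
$K[[q]]=K[[x]]$. By (\ref{E: dx}) it is holonomic, that is, it satisfies a
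linear differential equation over $K(x)$. It converges for $|q|<1$ under every
embedding of $K$ in $\C$. Indeed, the conjugates of $u$ and of $f/y^k$ are
integral over $\C[x]$ and unramified away from $0,\frac1{16},\infty$, so they
define holomorphic functions of $\tau$.

\begin{theorem}\label{T: Indep}
Let $k\geq2$ and let $\cV\subset S_k(\Gamma)$ be a $G$-stable subspace of
dimension $m$. The series $\gamma(u,f)$ with $u\in\mathcal U$ and $f\in\cV$ span
a $\Qbar(x)$-vector space of dimension $m$. Any basis
$\gamma_1,\ldots,\gamma_m$ of this space is algebraically independent over
$\C(x)$.
\end{theorem}

\begin{proof}
The field $\mathcal L:=\C(X)(y,\theta y,\tau)$ is the Picard--Vessiot extension
of $\C(X)$ for the hypergeometric equation with solutions $y$ and $\tau y$. Its
Galois group is $SL_2(\C)$, the Zariski closure of the monodromy group
$\Gamma$. We first show that $\theta^{-1}f\notin\mathcal L$ when $f\neq0$.

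Let $\Sigma$ be the space of holomorphic functions $h$ on the upper half plane
such that $dh=fP(\tau)\,d\tau$ for a polynomial $P$ of degree at most $k-2$.
There is an exact sequence of $\Gamma$-modules
\[
0\longrightarrow\C\longrightarrow\Sigma\longrightarrow
\mathrm{Sym}^{k-2}\C^2\longrightarrow0 .
\]
The forms $fP(\tau)\,d\tau$ are the products of a fixed rational differential
on $X$ with the homogeneous polynomials of degree $k-2$ in $y$ and $\tau y$.
Hence $\Sigma\cap\mathcal L$ is stable under $SL_2(\C)$. If it contains
$\theta^{-1}f$, then it equals $\Sigma$, by the irreducibility of the symmetric
power. In that case $\Sigma$ is an algebraic representation of $SL_2(\C)$, and
the sequence splits. This says that the period cocycle of $f$ is a coboundary.
Since the Eichler--Shimura map is injective, $f=0$.

By Ostrowski's theorem \cite{Ost}, primitives of elements of $\mathcal L$ are
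algebraically independent over $\mathcal L$ unless a nontrivial constant linear
combination of them lies in $\mathcal L$. Thus the primitives of a basis of
$\cV$ are algebraically independent over $\C(X)$. In particular, the map
$u\otimes f\mapsto u\,\theta^{-1}f$ is injective on $\cF\otimes\cV$. The series
$\gamma(u,f)$ span the image of $(\cF\otimes\cV)^G$. By Galois descent, a basis
of this space over $\Qbar(x)$ is a basis of $\cF\otimes\cV$ over $\cF$. Both
assertions follow.
\end{proof}

We will always choose $\gamma_1,\ldots,\gamma_m$ among the series
$\gamma(u,f)$.

%%% ------------------------------------------------------------------
\section{Frobenius Estimates}\label{S: Frob}

Call $\Gamma$ \emph{rational} if $t\in\cF$ and $\cF$ is stable under the action
of $Gal(\Qbar/\Q)$ on coefficients. Every $\Gamma$ contains a rational
subgroup. To see this, take the compositum of $\Qbar(t)$ and the finitely many
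conjugates of $\cF$. It is a Galois extension of $\Qbar(x)$, unramified away
from $0,\frac1{16},\infty$, and contained in $\Qbar((t))$.

In this section $s$ is fixed, $k>s$, and $v$ is a place above a prime $p$. The
phrase ``for large $p$'' allows finitely many exceptions, which may depend on
the forms involved. The letter $c$ denotes an integer depending only on
$\Gamma$ and $s$, which we enlarge when necessary. It will be important that
$c$ does not depend on $k$ or $p$.

\begin{theorem}\label{T: Frob}
$\>$
\begin{enumerate}
\item Let $f\in S_k(\Gamma)$ and $\sigma\in\Gamma_1(4)$. Then $P_s(f)$ and
$P_s(f|\sigma)$ differ by a finite set.

\item Suppose $\Gamma$ is rational, $s\geq2$, and $k\geq k_0(\Gamma,s)$. Let
$\gamma_a=\gamma(u_a,f_a)$ for $1\leq a\leq m$. Let $p$ be a large prime
belonging to none of the sets $P_s(f_a)$. Then the $\gamma_a$ are $v$-integral
modulo $t^{p^2}$. Furthermore, for all $D\geq1$ and $1\leq r<s$, the images of
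the series
\[
x^j\gamma_a\gamma_b\qquad(0\leq j<D,\quad1\leq a\leq b\leq m)
\]
in $\cO_v[[t]]/(p^r,t^{p^2})$ lie in an $\cO_v$-module with at most
$15\mu r(kp+D)$ generators.
\end{enumerate}
\end{theorem}

The proof occupies the rest of the section. Since part 1 is unaffected by
shrinking $\Gamma$, we assume throughout that $\Gamma$ is rational.

\subsection{Frobenius Structure on Algebraic Functions}

Put $\xi:=1/x$. Choose a generator $z\in\Q((t))$ of $\cF$ over $\Qbar(\xi)$
whose minimal polynomial $\Psi(\xi,Y)$ is monic with coefficients in $\Z[\xi]$.
Let $\delta\in\Z[\xi]$ be the product of its discriminant with $\xi(\xi-16)$,
and define
\[
B:=\Z[\xi,z,1/\delta].
\]
Let $Z$ be the reduced divisor on $X$ where $\xi=\infty$ or $\delta=0$. Then
$B\otimes K$ is the ring of functions with poles only along $Z$. It contains
$\mathcal U$, $t^{\pm1}$, and $(1-16x)^{-1}$. Let $Z_0$ be the sum of the
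divisors of zeros and of poles of $x$, and define
\[
L(n,c):=H^0(X,\,nZ_0+cZ)\otimes K_v .
\]
These spaces are $G$-stable, and they satisfy
\begin{equation}\label{E: RR}
L(n,c)L(n',c')\subset L(n+n',c+c'),
\qquad
\dim L(n,c)\leq2\mu n+c\deg Z+1 .
\end{equation}
We call a series \emph{integral} if it lies in $\cO_v((t))$. For large $p$ this
ring equals $\cO_v((q^{1/e}))$, and it contains $b|\sigma$ for all $b\in B$ and
$\sigma\in G$. Let $V_p$ be the $\cO_v$-linear substitution
$q^{1/e}\mapsto q^{p/e}$.

\begin{lemma}\label{L: Hensel}
Let $\phi$ be either $V_p$ or the $\cO_v$-linear substitution $t\mapsto t^p$.
For large $p$ there is a permutation $\sigma\mapsto\sigma'$ of $G$, fixing $1$,
with the following property. For each $u$ in a fixed finite subset of
$B\otimes K$, there are $\beta_0,\ldots,\beta_{cp}\in L(0,c)$, with all
$\beta_i|\sigma$ integral, such that
\[
u|\sigma'\equiv\sum_{i=0}^{cp}\xi^i\,\phi(\beta_i|\sigma)\pmod{p^s}
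\qquad\text{for all }\sigma\in G .
\]
Here $c$ may depend on the finite subset.
\end{lemma}

\begin{proof}
Let $\Xi$ be a variable and let $I:=(p,\Xi^p-\xi)\subset B[\Xi]$. The ring
$B[\Xi]/I$ is \'etale over $\mathbb F_p[\Xi,1/\delta(\Xi)]$, and so it is
reduced. Call an element of $B[\Xi]$ \emph{bounded} if it has degree at most
$cp$ in $\Xi$ and coefficients in $L(0,c)$. We will construct a ring
homomorphism
\[
\Phi:B\longrightarrow B[\Xi]/I^s
\quad\text{with}\quad
\Phi(\xi)=\Xi\quad\text{and}\quad\Phi(z)^p\equiv z\bmod I,
\]
such that $\Phi(z)$ and $\Phi(1/\delta)$ have bounded representatives.

Since $\delta(\Xi)^p\equiv\delta\bmod I$, the bounded element
\[
\delta(\Xi)^{p-1}\delta^{-1}\sum_{j<s}\big(1-\delta(\Xi)^p\delta^{-1}\big)^j
\]
is inverse to $\delta(\Xi)$ modulo $I^s$. Next, let $w_a/\delta$, with
$w_a\in\Z[\xi,z]$, be the basis dual to $1,z,\ldots,z^{\mu-1}$ under the trace.
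The $p$-th powers of two dual bases are dual bases modulo $p$. Hence
\[
z\equiv\sum_aR_a(\xi)\,\delta^{-p}z^{pa}\pmod p,
\qquad\text{where }R_a:=\Tr(zw_a^p)\in\Z[\xi].
\]
Counting poles at $\xi=\infty$ gives $\deg R_a\leq cp$. Thus
$\zeta_0:=\sum_aR_a(\Xi)\delta^{-1}z^a$ is bounded, and
$\zeta_0^p\equiv z\bmod I$. It follows that $\Psi(\Xi,\zeta_0)^p\in I$, and so
$\Psi(\Xi,\zeta_0)\in I$.

The discriminant is a combination of $\Psi$ and $\partial\Psi/\partial Y$ with
coefficients in $\Z[\xi,Y]$. Therefore
$(\partial\Psi/\partial Y)(\Xi,\zeta_0)$ has a bounded inverse $\iota$ modulo
$I$. The elements $\zeta_{j+1}:=\zeta_j-\iota\Psi(\Xi,\zeta_j)$ satisfy
$\Psi(\Xi,\zeta_j)\in I^{j+1}$, and $\zeta_s$ is bounded. Setting
$\Phi(z):=\zeta_s$ defines $\Phi$.

For $\sigma\in G$, define $\pi_\sigma:B[\Xi]\rightarrow\cO_v((t))$ by
$b\mapsto\phi(b|\sigma)$ and $\Xi\mapsto\xi$. It maps $I$ into $(p)$. Hence
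$\pi_\sigma\Phi(z)$ is a root of $\Psi(\xi,Y)=\prod_{\rho\in G}(Y-z|\rho)$ in
the local ring $\cO_v((t))/p^s$. The $z|\rho$ are distinct in the residue
field, so this root equals $z|\sigma'$ for a unique $\sigma'$. In the residue
field we have $(z|\sigma')^p=\phi(z|\sigma)$. This shows that $\sigma'$
determines $\sigma$. It also shows that $1'=1$, because $z$ has rational
coefficients. We now have $\pi_\sigma\Phi(u)\equiv u|\sigma'$ for all $u\in B$,
and we take the $\beta_i$ to be the coefficients of $\Phi(u)$. The case
$u\in B\otimes K$ follows by linearity.
\end{proof}

\subsection{The Operator $U_p$}

The next lemma is a version of the congruences of Atkin and Swinnerton-Dyer
\cite{ASD} and Scholl \cite{Scholl}, with a bound on poles which is uniform in
$p$.

\begin{lemma}\label{L: Up}
Let $f\in S_k(\Gamma)$. For large $p$ and $0\leq n\leq sp$, there is
$Q\in L(k,c)$, with all $Q|\sigma$ integral, such that
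\[
U_p\big((t^{-n}f)|\sigma'\big)\equiv y^k\,(Q|\sigma)\pmod{p^s}
\qquad\text{for all }\sigma\in G .
\]
\end{lemma}

\begin{proof}
By (\ref{E: Gens}), $t^{-n}f$ is an $\cO_v$-linear combination of terms
$y^kx^ju$. Here $-sp\leq j\leq k/2$, and $u$ lies in the finite set
$\bigcup_{0\leq a<e}t^a\mathcal U$. Lemma \ref{L: Hensel}, with $\phi=V_p$,
gives
\[
U_p\big(y^kx^j\,(u|\sigma')\big)\equiv
\sum_{i=0}^{cp}U_p(y^kx^{j-i})\,(\beta_i|\sigma)\pmod{p^s}.
\]
The form $y^kx^{j-i}$ on $\Gamma_1(4)$ has no pole other than at the cusp
$q=0$. Since $p$ is odd, the same is true of its image under the Hecke operator
$T_p$. That image therefore equals $y^kR(x)$, where $R\in\Z[x^{\pm1}]$ has
degree at most $k/2$. On $q$-expansions we have $T_p\equiv U_p\bmod p^{k-1}$.
Hence, modulo $p^s$, all of the exponents in $R$ are at least
$(j-i)/p\geq-s-c$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: Frob}, part 1]
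Take $n=0$ in Lemma \ref{L: Up}. If $U_pf\equiv0\bmod p^s$, then $Q/p^s$ is
integral. Fix a basis of $H^0(X,kZ_0+cZ)$ over $K$ whose expansions have
distinct orders. For large $p$, it is an $\cO_v$-basis of the integral elements
of $L(k,c)$, and $G$ acts on it by $v$-integral matrices. Hence every
$(Q|\sigma)/p^s$ is integral, and so $U_p(f|\sigma')\equiv0\bmod p^s$ for all
$\sigma'$. The reverse implication follows by symmetry.
\end{proof}

\subsection{Primitives Modulo Prime Powers}

Put $\partial:=t\frac{d}{dt}$ and $\eta:=\partial y/y$. Define
\[
\mathcal N_{\nu,j}(n,c):=\sum_{0\leq\nu'\leq\nu}\ \sum_{0\leq l\leq j}
y^{\nu'(k-2)}\eta^l\,L(n,c).
\]
The hypergeometric equation expresses $\partial\eta+\eta^2$ as a linear
polynomial in $\eta$ with coefficients in $B\otimes\Q$. Hence $\partial$ maps
$\mathcal N_{\nu,j}(n,c)$ into $\mathcal N_{\nu,j+1}(n,c+c_0)$, where $c_0$
depends only on $\Gamma$.

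Let $\cR_\nu(n,c)$ be the $\cO_v$-module of all series
\[
\sum_{i=0}^{p-1}\sum_{j=0}^{s-2}p^j\,t^i\,H_{ij}(t^p)\pmod{p^{s-1}},
\qquad H_{ij}\in\mathcal N_{\nu,j}(n,c)\text{ integral}.
\]
By (\ref{E: RR}),
\begin{equation}\label{E: Mult}
\cR_\nu(n,c)\,\cR_{\nu'}(n',c')\subset\cR_{\nu+\nu'}(n+n'+1,c+c').
\end{equation}

\begin{lemma}\label{L: Prim}
Let $f\in S_k(\Gamma)$ and let $p\notin P_s(f)$ be large. Then $\theta^{-1}f$ is
integral modulo $t^{p^2}$, and it is congruent modulo $(p^{s-1},t^{p^2})$ to a
power series lying in $\cR_1(k,c)$.
\end{lemma}

\begin{proof}
Write $\theta^{-1}f=\sum g_ht^h$, and let $CT$ denote the constant term of a
series in $q^{1/e}$. By the invariance of residues,
$hg_h=e\,CT(t^{-h}f)$ for all $h\in\Z$.

Write $h=pn+i$ with $0\leq i<p$. The series $w:=V_p(t)/t^p$ is congruent to $1$
modulo $p$, and $t^{-pn}=V_p(t)^{-n}w^n$. Expanding $w^n$ in powers of $w-1$
gives
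\[
hg_h\equiv e\sum_{j<s}\binom nj\,
CT\Big(t^{-n}\,U_p\big(t^{-i}(w-1)^jf\big)\Big)\pmod{p^s}.
\]
Now $U_p(t^{-i}w^lf)=t^l\,U_p(t^{-i-pl}f)$. Thus Lemma \ref{L: Up} shows that
$U_p(t^{-i}(w-1)^jf)$ is congruent modulo $p^s$ to an element of $y^kL(k,c)$. It
is also divisible by $p^j$. So it is congruent to $p^jy^kQ_{ij}$, with
$Q_{ij}\in L(k,c)$ integral. Since $p\notin P_s(f)$, we may take $Q_{00}=0$.

Put $J_{ij}:=e\,y^{k-2}Q_{ij}/(1-16x)$, an integral element of
$\mathcal N_{1,0}(k,c)$. Changing variables in the residue by (\ref{E: dx}), we
obtain
\begin{equation}\label{E: Coeff}
(pn+i)\,g_{pn+i}\equiv\sum_{j<s}p^j\binom nj\,[t^n]J_{ij}\pmod{p^s}.
\end{equation}
If $i\neq0$, multiply (\ref{E: Coeff}) by
$(pn+i)^{-1}=\sum_{l\geq0}(-pn)^l/i^{l+1}$. If $i=0$ and $0<|n|<p$, divide it by
$pn$, using $J_{00}=0$ and
\[
\frac{p^j}{pn}\binom nj=\frac{p^{j-1}}{j}\binom{n-1}{j-1}.
\]
In both cases we get an expression for $g_{pn+i}$ modulo $p^{s-1}$. In this
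expression, each factor $p^l$ is accompanied by a polynomial in $n$ of degree at
most $l$ with coefficients in $\Z_p$. Multiplying $[t^n]J$ by $n$ amounts to
applying $\partial$ to $J$. Hence there is an element of $\cR_1(k,c)$ whose
coefficient of $t^h$ is $g_h$ whenever $0<|h|<p^2$. It has no terms with
$h\leq-p^2$, because the $J_{ij}$ have poles of order less than $p$. Its
constant term may be corrected, since $1\in\mathcal N_{1,0}(k,c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: Frob}, part 2]
By part 1, Lemma \ref{L: Prim} applies to every $f_a|\sigma$. Lemma
\ref{L: Hensel}, with the substitution $t\mapsto t^p$, shows that
$u_a|\sigma\in\cR_0(c,c)$. Also, $x^j\in\cR_0(\lceil D/p\rceil,0)$ for
$0\leq j<D$. By (\ref{E: Mult}), each $x^j\gamma_a\gamma_b$ is congruent modulo
$(p^{s-1},t^{p^2})$ to a power series in $\cR_2(n,c)$, where
$n:=2k+\lceil D/p\rceil+c$.

The integral elements of a finite dimensional space of series form a free
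$\cO_v$-module, whose rank is at most the dimension of the space. Hence, modulo
$p^r$, the module $\cR_2(n,c)$ and all of its submodules are generated by at most
\[
p\,\dim\mathcal N_{2,r-1}(n,c)\leq3rp\,(2\mu n+c\deg Z+1)
\]
elements. This is at most $15\mu r(kp+D)$ once $k$ is large in terms of $c$ and
$\Gamma$.
\end{proof}

%%% ------------------------------------------------------------------
\section{Decomposition at Supercuspidal Primes}\label{S: Decomp}

Let $\ell\geq5$ be a prime and let $v$ be a place above $\ell$. Define
$\Lambda_w$ to be the $\cO_v$-module of modular forms $F$ of weight $w$ on
$\Gamma$, with coefficients in $K_v$, such that each $F|\sigma$ with
$\sigma\in G$ has coefficients in $\cO_v$ and involves only powers $q^\nu$ with
$\ord_\ell(\nu)=-1$. Let $E_w$ be the Eisenstein series of level one and weight
$w$ with constant term $1$. Put $A:=E_{\ell-1}^2$, so that
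$A\equiv1\bmod\ell$. Define
\[
\cQ_j(w):=\Big\{A^{-j}\sum_{i=0}^{k-2}E_2^i\,F_i\ :\
F_i\in\Lambda_{w-2i+2j(\ell-1)}\Big\}.
\]
These modules increase with $j$. The group $G$ acts on them through the $F_i$,
and this action commutes with $\theta$.

\begin{theorem}\label{T: Decomp}
For every $j\geq0$,
\[
\cQ_j(k)\subset\ell\theta\,\cQ_{j+1}(k-2)+\ell\,\cQ_{j+2}(k).
\]
Consequently, let $f\in\Lambda_k$ and $r\geq1$. Then there is
$h\in\cQ_{2r}(k-2)$ such that $\theta^{-1}(f|\sigma)\equiv h|\sigma\bmod\ell^r$
for all $\sigma\in G$.
\end{theorem}

The proof is by Dwork's method of successive approximation \cite[\S3]{Dwork},
which was applied to symmetric powers of a connection in \cite{Haessig}. For
congruence forms, the existence of such primitives goes back to Coleman
\cite{Col2}; see also \cite[Proposition 4.1]{WYZ}. What we need is that the
bound on the poles does not depend on the group.

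\begin{proof}
Let $\vartheta:=\theta-\frac{w}{12}E_2$ be Serre's derivative in weight $w$. The
operator $\ell\vartheta$ maps $\Lambda_w$ into $\Lambda_{w+2}$, and it is
congruent to $\ell\theta$ modulo $\ell$. The latter multiplies $q^\nu$ by
$\ell\nu\in\Z_\ell^*$. Fermat's theorem therefore gives
\begin{equation}\label{E: Fermat}
(\ell\vartheta)^{\ell-1}F-AF\in\ell\,\Lambda_{w+2(\ell-1)}
\qquad\text{for all }F\in\Lambda_w .
\end{equation}

Consider a term $A^{-j}E_2^iF$ of $\cQ_j(k)$. Put
$F':=(\ell\vartheta)^{\ell-2}F$ and $H:=A^{-j-1}F'$. Then $H$ has weight
$k-2-2i$, and $E_2^iH\in\cQ_{j+1}(k-2)$. From $12\,\theta E_2=E_2^2-E_4$ we find
\[
\theta(E_2^iH)=E_2^i\,\vartheta H+\frac{k-2-i}{12}E_2^{i+1}H
-\frac{i}{12}E_2^{i-1}E_4H .
\]
The second term vanishes when $i=k-2$, so the last two terms lie in
$\cQ_{j+1}(k)$. For the first term we have
\[
\ell\vartheta H=A^{-j-1}(\ell\vartheta)^{\ell-1}F
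-\ell(j+1)A^{-j-2}\,\vartheta(A)\,F' ,
\]
and $\vartheta(A)$ is an $\ell$-integral form of level one. By
(\ref{E: Fermat}),
\[
\ell\theta(E_2^iH)-A^{-j}E_2^iF\in\ell\,\cQ_{j+2}(k).
\]
This proves the inclusion.

Starting from $f\in\cQ_0(k)$ and applying the inclusion $r$ times, we obtain
$f=\ell\theta h_0+\ell^rf'$ with $h_0\in\cQ_{2r}(k-2)$ and $f'\in\cQ_{2r}(k)$.
The operator $\theta^{-1}$ preserves integrality on series whose exponents have
$\ell$-adic order $-1$. Thus $h:=\ell h_0$ has the required property.
\end{proof}

\begin{lemma}\label{L: EllRank}
Let $\gamma_a=\gamma(u_a,f_a)$ for $1\leq a\leq m$, where $f_a\in\Lambda_k$ and
all $u_a|\sigma$ have $v$-integral Fourier coefficients. There is a constant
$c_1$ such that, for all $D,r\geq1$, the images of the series $x^j\gamma_a$ with
$0\leq j<D$ in $\cO_v[[q]]/\ell^r$ lie in a module with at most
$k(D+2r\ell+c_1)$ generators.
\end{lemma}

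\begin{proof}
By Theorem \ref{T: Decomp},
\[
\gamma_a\equiv A^{-2r}\sum_{i=0}^{k-2}E_2^i\sum_{\sigma\in G}(u_aF_{a,i})|\sigma
\pmod{\ell^r},
\]
where $F_{a,i}$ has weight $w_i:=k-2-2i+4r(\ell-1)$. By (\ref{E: Gens}), the
inner sum equals $y^{w_i}$ times a polynomial in $x$ of degree less than
$2r\ell+c_1$. Hence the $x^j\gamma_a$ are congruent to integral elements of a
single $K_v$-vector space of dimension at most $k(D+2r\ell+c_1)$.
\end{proof}

%%% ------------------------------------------------------------------
\section{Cohomology at Primes of Bad Reduction}\label{S: Bad}

In this section $v$ is any finite place, lying above a prime $\ell$. We use the
following finiteness theorem (\cite[Theorem A]{GK}; see also \cite{Col1}). If
$W$ is the complement of an affinoid subdomain in a smooth projective curve over
a finite extension of $\Q_\ell$, then $\Omega^1(W)/d\cO(W)$ has finite
dimension. This dimension is unchanged by finite extensions of the ground field.

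\begin{theorem}\label{T: Bad}
There is an integer $b$, depending only on $\Gamma$ and $\ell$, with the
following property. Let $k\geq2$, and let $\cV$ and
$\gamma_1,\ldots,\gamma_m$ be as in Theorem \ref{T: Indep}. Then the elements of
$\sum_aK_v[x]\gamma_a$ which converge on $|x|_v<1$ form a $K_v[x]$-module of
rank at least $m-b$.
\end{theorem}

\begin{proof}
Let $W$ be the part of $X$ where $|x|_v<1$. Its complement is an affinoid, and
$W$ does not depend on $k$. The functions $y$ and $(1-16x)^{-1}$ are analytic on
$W$. For a cusp form $f$, the differential
\[
\omega_f:=y^{k-2}\,\frac{f}{y^k}\,\frac{dx}{x(1-16x)}
\]
is therefore analytic on $W$. By (\ref{E: dx}), its expansions at the points
above $x=0$ are the series $(f|\sigma)\,dq/q$.

Extend the scalars of $\cV$ from $K$ to $K_v$. Let $\cV'$ be the subspace of
those $f$ for which $\omega_f=dh$, with $h\in\cO(W)$ vanishing at every point
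above $x=0$. It is $G$-stable, and its codimension is at most
\[
b:=\mu+\dim\Omega^1(W)/d\cO(W).
\]
For $f\in\cV'$, the expansions of $h$ are the series $\theta^{-1}(f|\sigma)$.
Thus $\gamma(u,f)$ is the trace of $uh$ from $W$ to the open unit disc, and it
converges there. By the descent argument in Theorem \ref{T: Indep}, these series
span a subspace of $\sum_aK_v(x)\gamma_a$ of dimension $\dim\cV'$. Clearing
denominators proves the theorem.
\end{proof}

%%% ------------------------------------------------------------------
\section{The Determinant}\label{S: Det}

Let $\cV$ and $\gamma_a=\gamma(u_a,f_a)$ be as in Theorem \ref{T: Indep}. Let
$d$ be any integer for which the conclusion of Lemma \ref{L: Denom} holds for
the forms on $\Gamma$. After scaling the $u_a$ and $f_a$, the Fourier
coefficients of all $u_a|\sigma$ and $f_a|\sigma$ are integral at every
$v\nmid d$.

Let $F_1,\ldots,F_n$ be either the series $\gamma_a$, or the products
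$\gamma_a\gamma_b$ with $a\leq b$. They are holonomic and linearly independent
over $\C(x)$. For such series, a theorem of the Chudnovskys \cite{CC1} and
Osgood \cite{Osg} (see also \cite[\S3.2]{CDT2}) states that for every
$\epsilon>0$,
\[
\ord_{x=0}\sum_iP_i(x)F_i\leq(n+\epsilon)D+O_\epsilon(1)
\]
whenever the $P_i$ are polynomials of degree less than $D$, not all zero.

Put $M:=nD$. Consider the matrix whose $M$ columns are the series $x^jF_i$ with
$0\leq j<D$, and whose rows are the coefficients of $q^0,\ldots,q^{2M}$. For
large $D$ it has rank $M$. Let $W_D\in K^*$ be one of its nonzero maximal
minors. From now on everything is fixed except $D$, which tends to infinity. We
normalize $|\cdot|_v$ to extend the usual absolute values on $\Q$, and we
normalize $\ord_v$ by $\ord_v(p)=1$ for $v\mid p$.

\subsection{Local Estimates}

\begin{lemma}\label{L: Arch}
If $v$ is archimedean, then $\log|W_D|_v\leq16M^2/\sqrt n+o(M^2)$.
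\end{lemma}

\begin{proof}
On the circle $|q|=e^{-\epsilon}$, the product (\ref{E: xy}) gives
\[
\log|x|\leq-8\sum_{i\geq1}\log(1-e^{-i\epsilon})\leq\frac{14}{\epsilon}.
\]
Take $\epsilon:=1/\sqrt n$. By Cauchy's inequality, every entry of the matrix is
\[
O\big(\exp(2M\epsilon+14D/\epsilon)\big)=O\big(\exp(16M/\sqrt n)\big).
\qedhere
\]
\end{proof}

\begin{lemma}\label{L: BadDet}
Let $v\mid d$. Suppose that the elements of $\sum_iK_v[x]F_i$ which converge on
$|x|_v<1$ form a module of rank at least $(1-\kappa)n$. Then
\[
\log|W_D|_v\leq2\kappa M^2\log|d|_v^{-1}+o(M^2).
\]
\end{lemma}

The hypothesis always holds with $\kappa=1$.

\begin{proof}
Let $\mathcal G\subset K_v[x]^n$ be the module in question, and give $K_v[x]^n$
the Gauss norm. Fix a basis of $\mathcal G$. By Cramer's rule and the
multiplicativity of the Gauss norm, an element of $\mathcal G$ of norm at most
$1$ has bounded coordinates in this basis. Hence, for each $\rho<1$, the
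corresponding series are uniformly bounded on the disc $|q|_v=|x|_v\leq\rho$.

The vectors in $\mathcal G$ of degree less than $D$ form a $K_v$-vector space of
dimension at least $(1-\kappa)M-O(1)$. Its intersection with the lattice of
vectors of norm at most $1$ is a direct summand of that lattice. So, after a
change of columns in $GL_M(\cO_v)$, all but $\kappa M+O(1)$ of the columns have
entries $O(\rho^{-2M})$. Every $F_i$ converges on $|q|_v<|d|_v$, so the remaining
columns have entries $O((\rho|d|_v)^{-2M})$. Multiply these bounds and let
$\rho$ tend to $1$.
\end{proof}

\begin{lemma}\label{L: Smith}
Let $v\mid p$, and suppose the matrix is $v$-integral. Suppose that, for
$1\leq r\leq r_0$, its columns modulo $p^r$ lie in a module with at most $R_r$
generators. Then
\[
\ord_v(W_D)\geq\sum_{r=1}^{r_0}\max(0,\,M-R_r).
\]
\end{lemma}

\begin{proof}
Over a discrete valuation ring, a submodule needs no more generators than the
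module containing it. Hence, for each $r$, at most $R_r$ elementary divisors of
the square submatrix defining $W_D$ have order less than $r$.
\end{proof}

\subsection{The Product Formula}

Let $P$ be a set of primes of lower density zero which contains all of the sets
$P_1(f_a|\sigma)$. There is then a sequence of values of $D$ along which
\begin{equation}\label{E: Seq}
\#\{p\in P:\ p\leq2eM\}=o(M/\log M).
\end{equation}

\begin{theorem}\label{T: Product}
Suppose the hypothesis of Lemma \ref{L: BadDet} holds with the same $\kappa$ at
all $v\mid d$. For each $D$ in the sequence, let $S$ be a finite set of primes
not dividing $d$. Suppose $\ord_v(W_D)\geq g_p$ whenever $v\mid p$ and $p\in S$.
Then
\[
\sum_{p\in S}g_p\log p\leq
\Big(\frac{16}{\sqrt n}+2\kappa\log d+o(1)\Big)M^2 .
\]
\end{theorem}

\begin{proof}
Let $v\mid p$ with $p\nmid d$. The only denominators in the matrix come from
$\theta^{-1}$, which divides by integers at most $2eM$. It occurs at most twice
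in each entry. Thus $\log|W_D|_v\leq2M\log(2eM)$. Moreover, the matrix is
$v$-integral if $p>2eM$, or if $p\notin P$ and $p^2>2eM$. By (\ref{E: Seq}), the
primes outside $S$ which do not divide $d$ contribute at most $o(M^2)$ to the
product formula
\[
\sum_v\frac{[K_v:\Q_v]}{[K:\Q]}\log|W_D|_v=0 .
\]
Now apply Lemmas \ref{L: Arch} and \ref{L: BadDet}.
\end{proof}

%%% ------------------------------------------------------------------
\section{Proof of the Main Theorem}\label{S: Proof}

In each part of Theorem \ref{T: Main} we may replace $\Gamma$ by a subgroup of
finite index. For part 2, this is because the dimension of
$S_k(\Gamma\cap\Gamma(N))$ changes by a bounded factor when $N$ is large.

\subsection{Supercuspidal Forms}

Assume that $\Gamma$ is contained in $\Gamma_1(4)$ and normal in $SL_2(\Z)$, of
index $\mu_0$ and cusp width $e_0$. Let $d=d(\Gamma)$ be given by Lemma
\ref{L: Denom}. Remove from $L$ the primes dividing $6d\mu_0$. This changes
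$\lambda(L)$ by an amount bounded in terms of $\Gamma$. We apply the preceding
sections to the group $\Gamma_N:=\Gamma\cap\Gamma(N)$, \emph{with this value of
$d$}.

Let $\cV$ be the span of the forms $f|\sigma$ with $\sigma\in\Gamma_1(4)$, and
let $m:=\dim\cV$. We first check that $m\geq2k$ when $C$ is large. Let $\ell$ be
the largest prime in $L$. Then $\log\ell\geq\lambda(L)-O(1)$. The translation
$\tau\mapsto\tau+e_0$ lies in $\Gamma$, and it has an eigenvalue on $\cV$ whose
order is divisible by $\ell$. The group $\Gamma/\Gamma_N$ has index at most
$\mu_0$ in $SL_2(\Z/N)$. So it contains $\mathrm{diag}(a,a^{-1})$ for all $a$ in
a subgroup of index at most $\mu_0$ in $(\Z/N)^*$. This matrix conjugates the
translation into its $a^2$-th power. Hence the translation has at least
$(\ell-1)/(2\mu_0)$ distinct eigenvalues on $\cV$, which proves the claim.

Suppose that $P_1(f)$ has lower density zero. Choose the $f_a$ among the forms
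$f|\sigma$. By Theorem \ref{T: Frob}, part 1, we may take $P$ to be the union of
$P_1(f)$ and a finite set. Take the $F_i$ to be $\gamma_1,\ldots,\gamma_m$, so
that $M=mD\geq2kD$.

For $\ell\in L$ and $v\mid\ell$, every $f_a$ lies in $\Lambda_k$. Lemmas
\ref{L: EllRank} and \ref{L: Smith} give
\[
\ord_v(W_D)\geq\sum_{r\geq1}\max\Big(0,\ \frac M2-2k\ell r-kc_1\Big)
=\frac{M^2}{16k\ell}-O(M).
\]
Theorem \ref{T: Product}, with $S=L$ and $\kappa=1$, now gives
\[
\frac{\lambda(L)}{16k}\leq16+2\log d .
\]
This contradicts the hypothesis when $C$ is large in terms of $\Gamma$. Part 1
is proved.

\subsection{Growing Level}

Let $\Gamma$ be as in the last subsection, and let $N_0$ be the product of all
primes at most $\mu_0$. Replace $\Gamma$ by $\Gamma\cap\Gamma(N_0)$, and let
$e_0$ denote the new cusp width. Every prime factor of the new index divides
$N_0$, and we may assume that $N$ is prime to $N_0$. We may also assume that
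$\lambda(N)$ is large. The group $\Gamma$ contains the $e_0$-th powers of the
two standard unipotent matrices, so
\[
H:=\Gamma/\Gamma_N\cong\prod_{\ell\mid N}SL_2(\mathbb F_\ell).
\]
By Theorem \ref{T: Frob}, part 1, the space $\cM_k^1(\Gamma_N)$ is $H$-stable.

Let $\pi=\bigotimes\pi_\ell$ be an irreducible representation of $H$. Let
$L(\pi)$ be the set of $\ell\mid N$ for which $\pi_\ell$ is cuspidal, meaning
that no element of order $\ell$ fixes a nonzero vector. A form $f$ of type $\pi$
is supercuspidal at each $\ell\in L(\pi)$. To see this, let $T$ be translation
by $e_0N/\ell$ and let $\sigma\in SL_2(\Z)$. Then $\sigma T\sigma^{-1}$ lies in
$\Gamma$, and its image in $H$ is an element of order $\ell$ of the factor
$SL_2(\mathbb F_\ell)$. So the $T$-invariant part of $f|\sigma$ is zero. The
exponents of $f|\sigma$ therefore lie in $\frac1{e_0N}\Z$ but not in
$\frac{\ell}{e_0N}\Z$. By part 1, $\pi$ can occur in $\cM_k^1(\Gamma_N)$ only if
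$\lambda(L(\pi))\leq Ck$.

\bigskip\noindent{\bf Multiplicities.}
The multiplicity of $\pi$ in $S_k(\Gamma_N)$ is $O_{\Gamma,k}(\dim\pi)$. Indeed,
apply the valence formula to the product of the $SL_2(\Z)$-translates of a form.
It shows that an $H$-map $\pi\rightarrow S_k(\Gamma_N)$ is determined by the
coefficients of $q^\nu$ with $\nu\leq k[SL_2(\Z):\Gamma]/12$. Each coefficient is
a linear form on $\pi$ which is an eigenvector of translation by $e_0$. Each
eigenvalue arises from $O_{\Gamma,k}(1)$ of these exponents, and the bound
follows. On the other hand, $\dim S_k(\Gamma_N)\gg|H|$ by Riemann--Roch. Hence
\begin{equation}\label{E: Planch}
\frac{\dim\cM_k^1(\Gamma_N)}{\dim S_k(\Gamma_N)}\ll_{\Gamma,k}
\sum_{\lambda(L(\pi))\leq Ck}\frac{(\dim\pi)^2}{|H|}.
\end{equation}

\bigskip\noindent{\bf Plancherel Measure.}
Choose $\pi$ with probability $(\dim\pi)^2/|H|$. The factors $\pi_\ell$ are then
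independent. The group $SL_2(\mathbb F_\ell)$ has $(\ell-1)/2$ cuspidal
representations of dimension $\ell-1$, and two of dimension $(\ell-1)/2$. So
$\pi_\ell$ is cuspidal with probability
\[
\frac{\ell-1}{2(\ell+1)}\geq\frac13 .
\]
Thus $\lambda(L(\pi))$ has mean at least $\lambda(N)/3$, and its variance is at
most $\sum_\ell(\log\ell)^2/\ell^2<\infty$. By Chebyshev's inequality, the
right-hand side of (\ref{E: Planch}) is $O(\lambda(N)^{-2})$ once
$\lambda(N)\geq6Ck$. Part 2 is proved.

\subsection{Growing Weight}

Assume that $\Gamma$ is a rational normal subgroup of $\Gamma_1(4)$, of index
$\mu$. Let $d=d(\Gamma)$. Let $b$ be the largest of the integers given by
Theorem \ref{T: Bad} for the primes dividing $d$.

Suppose that the union of the sets $P_s(f_i)$ has lower density zero. Let $\cV$
be the span of all $G$-translates of the given forms. This can only increase
$m$, so we may assume that $m=\dim\cV$. Choose the forms defining
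$\gamma_1,\ldots,\gamma_m$ among these translates. By Theorem \ref{T: Frob},
part 1, there is a set $P$ of lower density zero which contains $P_s$, and hence
$P_1$, of every translate.

Take the $F_i$ to be the $n=m(m+1)/2$ products $\gamma_a\gamma_{a'}$. Since
$m>Ck/\log s$ and $k\geq k_0(\Gamma,s)$, we may assume that $m\geq b$ and
$n\geq60\mu s$. At each $v\mid d$, Theorem \ref{T: Bad} provides $m-b$
independent combinations of the $\gamma_a$ which converge on the open unit disc.
Their products span a module of rank $(m-b)(m-b+1)/2\geq n-bm$. So we may take
$\kappa=2b/m$.

Let $S$ be the set of primes $p\notin P$ with $\sqrt{2eM}<p\leq M$. For large
$D$, part 2 of Theorem \ref{T: Frob} applies to every $p\in S$. The rows of our
matrix depend only on the series modulo $t^{p^2}$, because $2eM<p^2$. By Lemma
\ref{L: Smith}, we may take
\[
g_p:=\sum_{r=1}^{s-1}\max\big(0,\ M-15\mu r(kp+D)\big).
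\]
We have $15\mu rD\leq M/4$. Thus the $r$-th term is at least $M/2$ whenever
$p\leq M/(60\mu rk)$. The prime number theorem and (\ref{E: Seq}) give
\[
\sum_{p\in S}g_p\log p\geq\frac M2\sum_{r=1}^{s-1}\frac{M}{60\mu rk}-o(M^2)
\geq\Big(\frac{\log s}{120\mu k}-o(1)\Big)M^2 .
\]
Since $16/\sqrt n\leq23/m$, Theorem \ref{T: Product} yields
\[
m\leq120\mu\,(23+4b\log d)\,\frac{k}{\log s}.
\]
The constant depends only on $\Gamma$. This contradicts $m>Ck/\log s$ when $C$
is at least this constant, and the proof of Theorem \ref{T: Main} is complete.
\qed

%%% ------------------------------------------------------------------
\end{document}
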